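# Periodic solutions of the $N$-vortex problem on the sphere with prescribed energy and symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N\ge4$ vortices of equal strength on the sphere. García-Azpeitia and García-Naranjo found periodic solutions when the moving vortices form one orbit of a dihedral or polyhedral group, which makes the dynamics integrable. We allow any finite rotation group, including the trivial one, and any number of orbits. Every component of every regular energy level then carries a periodic solution. For the trivial group, and for cyclic groups with at least two orbits, it carries infinitely many. In particular, for every $N\ge 4$ there are infinitely many geometrically distinct periodic solutions at all but finitely many attainable energies. We also show that every linear frequency of every Platonic solid gives rise to families of nonlinear oscillations.

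## 1 Introduction

The motion of $N$ identical point vortices $v_1,\dots,v_N\in S^2$ is governed by
$$\dot v_j=\sum_{i\ne j}\frac{v_i\times v_j}{|v_i-v_j|^2},\qquad j=1,\dots,N.\tag{1.1}$$
The system is Hamiltonian and is expected to be non-integrable for $N\ge4$. Its simplest periodic solutions are the *rigid* ones, or relative equilibria, in which the configuration rotates uniformly; see [6]. Relative periodic solutions were constructed by Laurent-Polz [14] and García-Azpeitia [9].

Developing ideas of Tokieda [22] and Soulière & Tokieda [20], García-Azpeitia & García-Naranjo [10] considered configurations made of one orbit of a non-cyclic finite group $K<\mathrm{SO}(3)$ and a set $F$ of fixed vortices. Their main theorem reduces the dynamics to one degree of freedom, so that regular energy levels consist of periodic orbits. They deduced seven families of oscillations around the Platonic solids. Pomaro [17] recently analysed the octahedral and icosahedral reduced systems, and the reduction was extended to several orbits of a cyclic group in [6].

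Without integrability, less is known at prescribed energy. For generic metrics on $S^2$, Wang [24] found periodic orbits for a dense subset of an interval of energies. Féjoz & Wang [7] used plurisubharmonicity to show that the regular levels of two vortices of opposite signs in a planar domain are Stein fillable.

### Goals of the paper

We aim to remove the restriction to one orbit, and indeed the need for any symmetry, while keeping a conclusion on *every* regular energy level. We also aim to treat all the linear modes of the Platonic solids. Both questions are left open in [10].

### Summary of results

Suppose that the moving vortices form $k$ orbits of a finite group $K$. Theorem 3.1 shows that every component of every regular energy level of the symmetric system contains:

1. a non-rigid periodic solution, if $K$ is not cyclic;
2. infinitely many non-rigid periodic solutions, if $K\neq\{e\}$ is cyclic and $k\ge2$;
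3. infinitely many periodic solutions, if $K=\{e\}$ and $N\ge4$.

Solutions are counted modulo rotations, relabellings and time shifts, and no nondegeneracy is assumed. The result of [10] is item 1 with $k=1$. Item 3 concerns the full system (1.1).

The proof begins with the fact that the Hamiltonian is a Kähler potential for the symplectic form. Hence regular levels have contact type. We embed them in $T^*(G\times\mathbb R^n)$, where $G$ accounts for the remaining rotational symmetry. For $G=S^1$ or $S^3$ we prove that every compact invariant hypersurface of contact type in this space has infinitely many closed characteristics modulo $G$ (Theorem 3.3). One closed characteristic is provided by [8].

Our argument plays Smith's inequality against a displacement bound, as do Shelukhin [19] and Çineli, Ginzburg & Gürel [5]. The additional idea is that a free circle action lets us add up Smith's inequality over about $p$ twisted boundary conditions. The $p$-th iterate then has total local homology of order at least $p^2$, whereas finitely many orbits supply only order $p$.

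Theorem 4.1 is a Weinstein–Moser theorem at every nondegenerate equilibrium of (1.1). Theorem 5.1 applies it to the Platonic solids and gives 39 families of oscillations.

### Future work

We do not prove that the solutions in item 3 are always non-rigid. Infinitely many of them are non-rigid if the level contains only finitely many relative equilibria modulo rotations. Corollary 3.2 removes this proviso above a threshold energy, which is the minimum energy for $N=4,5,6,12$. It remains open to remove it at all energies, to treat the finitely many critical levels, and to decide whether our list of Platonic families is complete.

### Structure of the paper

Section 2 describes the symmetric systems and their geometry. Section 3 proves the main theorem. Section 4 deals with oscillations near equilibria and Section 5 with the Platonic solids.

## 2 Preliminaries: symmetric configurations and their geometry

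Let $M=(S^2)^N$ with $N\geq4$, let $\Delta\subset M$ be the collision set, and let $\Omega$ be the sum of the area forms. Equations (1.1) are Hamiltonian on $(M\setminus\Delta,\Omega)$ with
$$H=-\tfrac12\sum_{i<j}\ln|v_i-v_j|^2 .$$
Rotations and relabellings are symmetries. The group $\mathrm{SO}(3)$ acts freely on $M\setminus\Delta$, with momentum map $J=\sum v_j$. Two solutions are *geometrically distinct* if they do not differ by a rotation, a relabelling and a time shift.

### 2.1 Reduction with any number of orbits

Let $K<\mathrm{SO}(3)$ have finite order $m$, and let $\mathcal F[K]\subset S^2$ be the set of points with non-trivial isotropy. Let $F\subset\mathcal F[K]$ be $K$-invariant and suppose that $N=km+|F|$ with $k\ge1$. After fixing a labelling, define
$$\rho:(S^2)^k\to M,\qquad \rho(u)=\big((gu_a)_{g\in K,\,1\le a\le k},\ (f)_{f\in F}\big).$$
Set $X=\rho^{-1}(M\setminus\Delta)$, $h=H\circ\rho$ and $\omega=\rho^*\Omega$. Thus $u\in X$ when the $u_a$ lie in distinct free $K$-orbits. For $K=\{e\}$ we recover $M\setminus\Delta$.

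We regard $S^2$ as $\mathbb{CP}^1$ and write $d^c\phi=-d\phi\circ i$.

**Proposition 2.1.**

1. *The manifold $\rho(X)$ is invariant under (1.1), and the flow on it is the Hamiltonian flow of $h$ on $(X,\omega)$.*
2. *The function $h$ is proper and bounded below, has finitely many critical values, and satisfies*
$$dd^ch=\tfrac{N-1}{2}\,\omega.\tag{2.1}$$
3. *Every regular level of $h$ is a compact hypersurface of contact type.*

*Proof.* By equivariance, the velocity of the vortex at $gu_a$ is $g$ times the velocity of the vortex at $u_a$. The velocity at $f\in F$ is fixed by a non-trivial rotation about $f$, so it vanishes. Hence the vector field is tangent to the symplectic submanifold $\rho(X)$, which gives item 1.

The function $e^{-2h}$ is a polynomial on $(S^2)^k$ that vanishes exactly off $X$. This gives the first three assertions of item 2. In stereographic coordinates,
$$H=-\sum_{i<j}\ln|z_i-z_j|+\tfrac{N-1}2\sum_j\ln(1+|z_j|^2)+\text{const}.$$
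The first sum is pluriharmonic and $dd^c\ln(1+|z|^2)$ is the area form. Since $\rho$ is holomorphic, (2.1) follows.

By (2.1), the field $\frac2{N-1}\nabla h$, taken in the Kähler metric of $\omega$, is a Liouville field. It is transverse to regular levels. ∎

### 2.2 A model for compact sets

Define a group $G$ and an integer $n$ as follows.

| $K$ | $G$ | $n$ |
|---|---|---|
| not cyclic | trivial | $k$ |
| cyclic, non-trivial | $S^1$, the rotations about the axis of $K$ | $k-1$ |
| trivial | $S^3=\mathrm{SU}(2)$ | $N-3$ |

In the first two cases put $\hat X=X$. In the third, $\hat X$ is the double cover of $X$ described in the next proof. Let $G$ act on $Y=T^*(G\times\mathbb R^n)$ by left translations.

**Proposition 2.2.** *Every compact subset of $\hat X$ has an invariant neighbourhood that embeds $G$-equivariantly in $Y$, symplectically up to a constant factor.*

*Proof.* We first identify $\hat X$, holomorphically and equivariantly, with $G^{\mathbb C}\times\{\zeta\in\mathbb C^n:Q(\zeta)\ne0\}$ for a polynomial $Q$.

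- If $K$ is not cyclic, project stereographically from a point of $\mathcal F[K]$. The excluded configurations form an algebraic hypersurface of $\mathbb C^k$.
- If $K$ is cyclic and non-trivial, project from a point of its axis and use the coordinates $z_1\in\mathbb C^*$ and $\zeta_a=z_a/z_1$ for $a\ge2$.
- If $K$ is trivial, write a configuration as $A\cdot(\infty,0,1,\zeta_1,\dots,\zeta_n)$ with $A\in \mathrm{PSL}_2(\mathbb C)$. The cover $\hat X$ is obtained by taking $A\in\mathrm{SL}_2(\mathbb C)$.

A non-trivial $G$ is the unit sphere of $\mathbb K=\mathbb C$ or $\mathbb H$. Then $G^{\mathbb C}$ is the quadric
$$\{z=x+iy\in\mathbb K\otimes_{\mathbb R}\mathbb C:\ |x|^2-|y|^2=1,\ \langle x,y\rangle=0\}.$$
The map $(x,y)\mapsto(x/|x|,|x|y)$ is an equivariant diffeomorphism onto $T^*G$, and it pulls the canonical one-form back to $\langle y,dx\rangle$. Consider
$$\phi=|z|^2+|\zeta|^2-\ln|Q(\zeta)|^2,$$
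omitting $z$ if $G$ is trivial. This function is invariant, proper and bounded below. The logarithm is pluriharmonic, so $(\hat X,dd^c\phi)$ is an open subset of $Y$, up to a constant factor in the form.

We compare $h$ and $\phi$ by a standard argument of Stein geometry [4]. Let $C$ be an invariant compact neighbourhood of the given set and take $a>\max_C\phi$. For large $A$, the function $\phi_1=A(\phi-a)$ satisfies $\phi_1<h-1$ on $C$ and $\phi_1>h+1$ on $\{a+1\le\phi\le a+2\}$.

Let $\phi_0$ be the regularised maximum of $h$ and $\phi_1$ on $\{\phi<a+2\}$, extended by $\phi_1$. It is invariant and strictly plurisubharmonic. It equals $h$ on $C$ and equals $\phi_1$ outside a compact set. Apply Moser's method to the Kähler forms $dd^c((1-t)\phi_0+t\phi_1)$. The Moser vector field is invariant and compactly supported, so we obtain an equivariant diffeomorphism taking $dd^c\phi_0$ to $A\,dd^c\phi$. Now use (2.1). ∎

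## 3 Periodic solutions on every regular energy level

### 3.1 Statement of the main theorem

**Theorem 3.1.** *Let $K,F,k$ be as in Section 2.1, and let $\Sigma$ be a connected component of a non-empty regular level of $h$.*

1. *If $K$ is not cyclic, then $\Sigma$ carries a non-rigid periodic solution. Its centre of vorticity $J$ is zero.*
2. *If $K$ is cyclic and non-trivial and $k\ge2$, then $\Sigma$ carries infinitely many geometrically distinct non-rigid periodic solutions.*
3. *If $K$ is trivial, then $\Sigma$ carries infinitely many geometrically distinct periodic solutions.*

For $k=1$, the set $\Sigma$ is a single orbit, which is rigid if $K$ is cyclic. So item 1 cannot be improved in general, and item 2 needs $k\geq 2$.

**Corollary 3.2.** *Let $N\ge4$. Let $c_N$ be the least energy of a configuration that is invariant under a half-turn and has at most one vortex on the axis. Every regular level $H=c>c_N$ carries infinitely many geometrically distinct non-rigid periodic solutions. For $N=4,5,6,12$ one has $c_N=\min H$.*

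*Proof.* Apply item 2 with $K=\mathbb Z_2$ and $k=\lfloor N/2\rfloor$. Critical points of $h$ are equilibria, so $c$ is a regular value of $h$. For the four listed values of $N$, the minimisers of $H$ are the tetrahedron, triangular bipyramid, octahedron and icosahedron (see [6] for references). Each has the required symmetry. ∎

The main theorem rests on the following result.

**Theorem 3.3.** *Let $G=S^1$ or $S^3$ and $n\ge1$. Let $\Sigma\subset Y=T^*(G\times\mathbb R^n)$ be a closed $G$-invariant hypersurface, transverse to an invariant Liouville field defined near it.*

1. *$\Sigma$ carries infinitely many closed characteristics modulo $G$.*
2. *If $G=S^1$, infinitely many of these are not orbits of $G$.*

*Proof of Theorem 3.1.* By Propositions 2.1 and 2.2, the preimage of $\Sigma$ in $\hat X$ embeds in $Y$ as an invariant hypersurface with an invariant transverse Liouville field. Its closed characteristics give periodic solutions. Item 3 now follows from Theorem 3.3.

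Since $\mathrm{SO}(3)$ acts freely, the angular velocity of a rigid solution in $\rho(X)$ is fixed by $K$. So is the vector $J$. If $K$ is not cyclic, both vanish, and there are no rigid solutions on a regular level. Item 1 thus follows from Viterbo's theorem [23]: every closed hypersurface of contact type in $\mathbb R^{2k}$ has a closed characteristic.

In item 2, rigid solutions are orbits of $G$, and Theorem 3.3 applies. A configuration has only finitely many axes of symmetry. Hence infinitely many classes modulo $G$ give infinitely many geometrically distinct solutions. ∎

### 3.2 The variational setting

The map $(g,s_1,s')\mapsto(e^{s_1}g,s')$ identifies $G\times\mathbb R^n$ with $(\mathbb K\setminus0)\times\mathbb R^{n-1}$. This makes $Y$ an open subset of the complex vector space $V=T^*(\mathbb K\times\mathbb R^{n-1})$, on which $G$ acts unitarily. We write $x=q+iy$ and $\lambda=\langle y,dq\rangle$.

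Fix a circle subgroup $\mathcal R=\{R_\theta:\theta\in\mathbb R/2\pi\mathbb Z\}$ of $G$. It acts freely on $Y$. On $V$ we have $R_\theta=e^{i\theta\Xi}$, where $\Xi$ is Hermitian with eigenvalues in $\{0,\pm1\}$.

**The Hamiltonians.** The Liouville flow gives an invariant, relatively compact collar $U=\Sigma\times I$. On it the symplectic form is $d(r\alpha)$, where $\alpha$ is a contact form and $\Sigma=\{r=1\}$.

Choose $f=f(r)\geq0$ with compact support in $I$. We require that $f$ be positive on an interval, that its only critical point there be $r=1$, and that $f''$ have finitely many zeros there. Put $f_0=f(1)$ and extend $f$ by zero to $V$. With a suitable sign convention, the Hamiltonian field of $f$ is $f'(r)$ times the Reeb field.

Since $n\ge1$, we can displace $U$ by translating in $\mathbb R^n$. Cutting off, we get a compactly supported $G$-invariant function $\chi$ on $Y$ whose time-one map $\psi$ satisfies $\psi(U)\cap U=\emptyset$. Fix smooth $1$-periodic functions $\beta_1,\beta_2\ge0$ of integral one, supported modulo $1$ in $(0,\frac12)$ and $(\frac12,1)$ respectively. Set
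$$c_0=\sup|\chi-\lambda(X_\chi)|,\qquad c_1=\sup|\beta_2\chi|,\qquad C_0=c_0+2c_1 .$$
The constant $C_0$ does not depend on $f$.

**The functionals.** Let $\Phi(t,x)$ be smooth, $1$-periodic in $t$, compactly supported and $\mathcal R$-invariant. For $|\theta|\le1$ put $L_\theta=-i\frac d{dt}+\theta\Xi$. For $1$-periodic loops $w$ in $V$ define, using the $L^2$ product,
$$\mathcal A(w)=\tfrac12\langle L_\theta w,w\rangle+\int_0^1\Phi(t,w)\,dt=\int_0^1\big(\Phi(t,x)-\lambda(\dot x)\big)\,dt,\qquad x(t)=R_{\theta t}w(t).\tag{3.1}$$
Critical points correspond to Hamiltonian trajectories with $x(t+1)=R_\theta x(t)$.

We use the reduction of Amann & Zehnder [1]. Take a cutoff $\Lambda>\sup\|\nabla^2\Phi\|$ with $\Lambda\geq|\theta|$, and let $E$ be the finite-dimensional spectral subspace of $L_\theta$ for $[-\Lambda,\Lambda]$. Split $\eta\in E^\perp$ as $\eta^++\eta^-$ according to the sign of $L_\theta$. For $z\in E$, the function $\mathcal A(z+\eta)$ is strictly convex in $\eta^+$ and strictly concave in $\eta^-$. It has a unique saddle point $\eta(z)$.

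The function $S(z)=\mathcal A(z+\eta(z))$ is smooth and inherits the symmetries of $\mathcal A$. Its gradient is $\nabla\mathcal A(z+\eta(z))$, so it has the same critical points and values as $\mathcal A$. The saddle characterisation gives
$$\min_{\eta^+}\mathcal A(z+\eta^+)\le S(z)\le\max_{\eta^-}\mathcal A(z+\eta^-),\qquad |S_\Phi-S_{\Phi'}|\le\sup|\Phi-\Phi'|.\tag{3.2}$$
We write $E^a=\{S\le a\}$.

The Palais–Smale condition holds at every non-zero level. Indeed, along a Palais–Smale sequence $L_\theta w_j$ is bounded in $L^2$, so $w_j$ is bounded in $H^1$ modulo constant loops. If the means stay bounded, a subsequence converges. Otherwise a subsequence leaves the support of $\Phi$. Then $L_\theta w_j\to0$, and so $\mathcal A(w_j)\to0$. This argument is uniform over compact families of $\Phi$.

Fix $\Lambda\geq1$ large enough for $f$, $\beta_1f$ and $\beta_2\chi$. For $\Phi=pf$ with $p\geq1$ we use the cutoff $p\Lambda$. When $p$ is prime and $\theta=0$, we also consider the manifold
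$$\mathcal E=(E\times S^{2p-1})/\mathcal R,$$
where $R_\theta$ acts on $S^{2p-1}\subset\mathbb C^p$ as $e^{i\theta}$. The function $S$ descends to $\mathcal E$, and we denote its sublevel sets by $\mathcal E^a$.

We need three lemmas, which are proved in Section 3.4.

**Lemma 3.4.** *There exist $\delta\in(0,f_0/8]$ and $\theta_0\in(0,1]$ with the following property. For $\Phi=f$, $|\theta|\le\theta_0$ and $a\in[\delta,2\delta]$, one has $\mathrm H_*(E,E^a)\ne0$ over every field.*

**Lemma 3.5.** *Let $\Phi=pf$ and $|\theta|\le1$. Let $a>0$ and $a'\ge a+C_0$ be regular values of $S$. Then there is a closed $\mathcal R$-equivariant deformation retract $D$ of $E$ with $E^a\subset D\subset E^{a'}$.*

**Lemma 3.6.** *Suppose that $\Sigma$ has finitely many closed characteristics modulo $G$. Then there is $C_1$ such that the following holds for every prime $p$, with $\Phi=pf$ and $\theta=0$. The function $S$ has finitely many critical values, and any regular values $0<a_0<\dots<a_l<pf_0$ satisfy*
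$$\sum_{j=1}^l\dim\mathrm H_*(\mathcal E^{a_j},\mathcal E^{a_{j-1}};\mathbb F_p)\le C_1p .$$

### 3.3 Proof of Theorem 3.3

*Item 1.* Suppose that there are finitely many closed characteristics modulo $G$. Take a large prime $p$, with $\Phi=pf$ and $\theta=0$. All homology has coefficients in $\mathbb F_p$.

Let the generator of $\mathbb Z_p$ act on $\mathcal E$ by
$$[z,\sigma]\mapsto\big[z(\cdot+1/p),\ \operatorname{diag}(e^{2\pi ij/p})_{j\in\mathbb Z_p}\,\sigma\big].$$
This action preserves $S$. At a fixed point, $\sigma$ is an eigenvector of the diagonal matrix. The fixed set is therefore the disjoint union of the $p$ vector spaces
$$E_j=\{z\in E:\ z(t+1/p)=R_{\theta_j}z(t)\},\qquad\theta_j=2\pi j/p .$$

Suppose that $|\theta_j|\le\theta_0$. The substitution $z(t)=R_{\theta_jpt}\,w(pt)$ multiplies both the spectrum and the functional by $p$. By uniqueness, $\eta(z)$ has the same symmetry as $z$. Hence $S|_{E_j}$ is $p$ times the reduced function for $\Phi=f$, twist $\theta_j$ and cutoff $\Lambda$. There are at least $\theta_0p/2\pi$ such indices $j$.

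Smith's inequality [2, Chapter III] states that, for a $\mathbb Z_p$-action on a pair of finite-dimensional manifolds, the total mod $p$ Betti number of the fixed pair is at most that of the pair. Together with Lemma 3.4, it gives
$$\dim\mathrm H_*(\mathcal E,\mathcal E^a)\ge\frac{\theta_0p}{2\pi}\qquad\text{for every regular value }a\in[p\delta,2p\delta].\tag{3.3}$$

Choose regular values $a_0<\dots<a_l$ in $[p\delta,2p\delta]$ with gaps at least $C_0$ and with $l\ge p\delta/2C_0$. By Lemma 3.5, the map $\mathrm H_*(\mathcal E,\mathcal E^{a_{j-1}})\to\mathrm H_*(\mathcal E,\mathcal E^{a_j})$ is zero. By the exact sequence of the triple, $\mathrm H_*(\mathcal E^{a_j},\mathcal E^{a_{j-1}})$ maps onto $\mathrm H_*(\mathcal E,\mathcal E^{a_{j-1}})$. Combining (3.3) with Lemma 3.6 yields
$$\frac{p\delta}{2C_0}\cdot\frac{\theta_0p}{2\pi}\le C_1p ,$$
which is false for large $p$.

*Item 2.* Here $G=\mathcal R$. Choose $f$ with $f_0>4C_0$. Pull $\Sigma$, $f$ and $\chi$ back by the covering $Y\to Y$ induced by the $b$-fold covering of $S^1$. This preserves $\lambda$, and hence $C_0$, and it divides angular velocities by $b$. For large $b$, every trajectory of $f$ in $Y$ of the form $R_{\varpi t}x_0$ therefore has $|\varpi|<\pi$. It suffices to prove the result on this cover.

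For $\Phi=f$ and $|\theta|\le\theta_0$, there is a critical value in $[\delta,f_0/2]$. Otherwise $\mathrm H_*(E,E^\delta)\to\mathrm H_*(E,E^{f_0/2})$ would be an isomorphism. But this map is zero by Lemma 3.5, and its domain is non-zero by Lemma 3.4.

Let $x$ be a trajectory with such a critical value. It lies in the support of $f$. Suppose that $x(t)=R_{\varpi t}x_0$. Freeness gives $\varpi\equiv\theta\pmod{2\pi}$, so $\varpi=\theta$. Then $\nabla f(x_0)=O(\theta)$ and the critical value is $f(x_0)+O(\theta)$. This is impossible for small $\theta$, because the only critical values of $f$ are $0$ and $f_0$.

Thus every small $\theta$ yields a Reeb trajectory $\gamma$, not contained in a $G$-orbit, with
$$\gamma(\tau)=R_\theta\gamma(0)\quad\text{for some }|\tau|\le\max|f'| .$$
It is closed when $\theta\in2\pi\mathbb Q$. For a given such $\gamma$, the times $\tau$ with $\gamma(\tau)\in G\gamma(0)$ form a proper closed subgroup of $\mathbb R$, which is discrete. So $\gamma$ and its $G$-translates account for only finitely many values of $\theta$. ∎

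### 3.4 Proofs of the lemmas

*Proof of Lemma 3.4.* We use a linking argument of the kind found in [12]. Split loops as $w=w^-+w^0+w^+$ according to the sign of $L_0$, and split $E=E_-\oplus V\oplus E_+$ accordingly. For $|\theta|\le\theta_0\le1$, the form $\frac12\langle L_\theta w,w\rangle$ is at least $2\|w^+\|^2$ on the positive part and at most $-2\|w^-\|^2$ on the negative part. On constant loops its modulus is at most $\theta_0|w^0|^2$.

Let $\ell$ be a Lipschitz constant of $f$, and let the support of $f$ lie in the ball of radius $r_0$. Set
$$4\delta=\min\{f_0/2,\ f_0^2/2\ell^2\},\qquad r_1=r_0+\sqrt{f_0},\qquad\theta_0=\min\{1,\ \delta/r_1^2\}.$$

Take $x_0\in\Sigma$. Then $\int f(x_0+w^+)\ge\max\{0,\ f_0-\ell\|w^+\|\}$. Distinguishing whether or not $\|w^+\|\le f_0/2\ell$, we find $\mathcal A(x_0+w^+)\ge3\delta$. By (3.2), $S\ge3\delta$ on $x_0+E_+$.

If $|w^0|=r_1$, Chebyshev's inequality gives $\int f(w^0+w^-)\le\|w^-\|^2$. The same bound is immediate if $\|w^-\|^2\ge f_0$. So in either case, provided $|w^0|\le r_1$, we have $\mathcal A(w^0+w^-)\le\delta$. By (3.2), $S\le\delta$ on the boundary of the cell
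$$C=\{z^0+z^-\in V\oplus E_-:\ |z^0|\le r_1,\ \|z^-\|^2\le f_0\}.$$
Hence $(C,\partial C)\subset(E,E^a)\subset(E,E\setminus(x_0+E_+))$. The composite inclusion induces an isomorphism in homology, so $\mathrm H_*(E,E^a)\neq0$. ∎

*Proof of Lemma 3.5.* This is a finite-dimensional form of the displacement argument [12]. Let $S_s$ be the reduced function for $(1-s+s\beta_1(t))\,pf$, where $s\in[0,1]$. These Hamiltonians differ by a reparametrisation of time, so the $S_s$ all have the same critical values.

By (3.2), $\partial_sS_s$ is bounded. By the Palais–Smale condition, $|\nabla S_s|$ is bounded below near the levels $a$ and $a'$. The field $-\partial_sS_s\,\nabla S_s/|\nabla S_s|^2$, cut off near these levels, therefore generates an equivariant diffeomorphism of $E$. It carries the two sublevel sets of $S_0$ to those of $S_1$. So it suffices to treat $S_1$.

Let $S'$ be the reduced function for $\beta_1pf+\beta_2\chi$. Its critical points satisfy $\psi(\varphi(x(0)))=R_\theta x(0)$, where $\varphi$ is the time-one map of $pf$. Both $\varphi$ and $R_\theta$ preserve $U$, while $\psi$ displaces it. Hence $x(0)\notin U$. The trajectory thus rests during the first half of the period and then follows the flow of $\chi$. By (3.1), its critical value is at most $c_0$.

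It follows that $D=\{S'\le a+c_0+c_1\}$ is an equivariant deformation retract of $E$. Since $|S'-S_1|\le c_1$, it lies between $\{S_1\le a\}$ and $\{S_1\le a+C_0\}$. ∎

*Proof of Lemma 3.6.* We adapt the iteration argument of Gromoll & Meyer [11]. For autonomous $\Phi$ and $\theta=0$, the function $S$ is invariant under $\Gamma=G\times S^1$, where $S^1$ shifts time.

Let $\gamma$ range over representatives of the finitely many classes of closed Reeb orbits, and let $\tau_\gamma$ be the minimal period. For real $\mu>0$, the non-constant $1$-periodic trajectories of $\mu f$ form $\Gamma$-orbits $\mathcal O(\gamma,j,r)\cong G\gamma$. They are indexed by the solutions of
$$\mu f'(r)=j\tau_\gamma,\qquad j\in\mathbb Z\setminus\{0\}.\tag{3.4}$$
For $\mu=p$ there are $O(p)$ such orbits. The constant trajectories have critical values $0$ and $pf_0$.

Restrict $S$ to a small disc transverse to $\mathcal O(\gamma,j,r)$, with $\mu$ determined by (3.4). This germ has an isolated critical point. Let $\kappa(\gamma,j,r)$ be the total dimension of its critical groups over $\mathbb F_p$. Changing the disc changes the germ by a diffeomorphism. Increasing the cutoff adds a nondegenerate quadratic form. Neither operation affects $\kappa$.

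*Step 1: $\kappa$ is bounded independently of $j$, $r$ and $p$.* Consider the eigenvalues of the linearised Reeb flow along $\gamma$ at time $\tau_\gamma$. Let $m_\gamma$ be a common multiple of the orders of the roots of unity among them. Write $j=\ell j_0$ with $\ell>0$ and $|j_0|=\gcd(j,m_\gamma)$.

Let $A$ be the linearised time-one map of $\mu f/\ell$ along the orbit. Its eigenvalues are $1$ and the $j_0$-th powers of the eigenvalues above. None of them is a non-trivial $\ell$-th root of unity, so $\ker(A^\ell-1)=\ker(A-1)$.

The kernel of the Hessian of $S$ therefore consists of $1/\ell$-periodic loops. Take the transverse disc orthogonal to the orbit, so that it is invariant under $\mathbb Z_\ell\subset S^1$. By the equivariant splitting lemma, the germ differs from its restriction to the $\mathbb Z_\ell$-fixed subspace by a nondegenerate quadratic form. After rescaling time, this restriction is $\ell$ times the germ for $\mu f/\ell$. Hence $\kappa(\gamma,j,r)=\kappa(\gamma,j_0,r)$, and $j_0$ belongs to a finite set.

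Now fix $\gamma$ and $j_0$. Let $r$ vary in an interval on which $f'f''\ne0$, with $\mu$ given by (3.4). The germs form a continuous family. Their critical points are locally uniformly isolated, because there are finitely many sets $G\gamma$ and (3.4) locally determines $r$ from $\mu$. Critical groups are constant in such families [3, Chapter I].

There are finitely many such intervals and inflection points, so only finitely many germs need be considered. For each of them, the number of critical points of a Morse perturbation bounds $\kappa$ over every field.

*Step 2: passing to $\mathcal E$.* The circle $\mathcal R$ acts freely on $\mathcal O=\mathcal O(\gamma,j,r)$. So the corresponding critical set in $\mathcal E$ has a neighbourhood that fibres over $\mathcal O/\mathcal R\cong G\gamma/\mathcal R$. The fibre is the product of the transverse disc with $S^{2p-1}$, and on it $S$ is the germ above.

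The local homology of a fibre has dimension $2\kappa$. By the Leray–Serre spectral sequence, the local homology of the critical set has dimension at most $2\kappa$ times the number of cells in a fixed triangulation of $G\gamma/\mathcal R$. This bound is independent of $j$, $r$ and $p$. The Morse inequalities for isolated critical orbits [11], summed over the $O(p)$ orbits, complete the proof. ∎

## 4 Nonlinear oscillations near equilibria

Let $v^*$ be an equilibrium of (1.1), let $W=T_{v^*}M$, and put $\nu_0=(N-1)/4$. By (2.1), the Hessian of $H$ at $v^*$ has the form
$$\nu_0+B,\qquad B\text{ symmetric},\quad Bi=-iB .$$
The square of the linearised vector field is therefore $B^2-\nu_0^2$. Each pair of eigenvalues $\pm t$ of $B$ with $|t|<\nu_0$ gives a *frequency* $\sqrt{\nu_0^2-t^2}$, and the Hessian is positive definite on the corresponding subspace. Pairs with $|t|>\nu_0$ are hyperbolic. The planar analogue of this structure is used by Roberts [18].

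We call $v^*$ *nondegenerate* if $\ker(\nu_0+B)$ is the tangent space to the orbit $\mathrm{SO}(3)v^*$. Let $P$ be the finite group of rotations that preserve $v^*$ up to relabelling. Combined with the appropriate relabellings, it acts on $M$ and fixes $v^*$.

The next theorem follows the method of Weinstein [25] and Montaldi, Roberts & Stewart [15], applied on a slice in the loop space. Related results are due to Strzelecki [21] for linear group actions and to Ortega [16] for relative periodic orbits.

**Theorem 4.1.** *Let $v^*$ be nondegenerate and let $\nu>0$. Suppose that $d\ge1$ of the frequencies, counted with multiplicity, are integer multiples of $\nu$. Let $W_\nu$ be the corresponding $2d$-dimensional space, on which $S^1$ acts by the linear flow. For all small $\varepsilon>0$, the level $H=H(v^*)+\varepsilon$ contains:*

1. *at least $d$ non-rigid periodic solutions, distinct modulo rotations and time shifts, which stay within $O(\sqrt\varepsilon)$ of $v^*$ and have a period tending to $2\pi/\nu$;*
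2. *one such solution for each plane in $W_\nu$ that is the fixed space of a subgroup of $P\times S^1$; as $\varepsilon$ varies, it forms a smooth family tangent to that plane;*
3. *infinitely many geometrically distinct non-rigid periodic solutions within $O(\sqrt\varepsilon)$ of $\mathrm{SO}(3)v^*$.*

*Proof.* Take a $P$-equivariant Darboux chart $W$ at $v^*$, with linear primitive $\lambda$. On small loops $x\in H^1(\mathbb R/\mathbb Z,W)$ consider
$$\mathcal B(x,T)=\int_x\lambda-T\int_0^1\big(H(x)-H(v^*)-\varepsilon\big)\,dt .$$
Its critical points are the $T$-periodic solutions of the required energy. The first term is a symplectic area, so $\mathcal B$ is invariant under rotations.

Let $\mathcal S$ be the space of loops whose mean is orthogonal to $\ker(\nu_0+B)$. It is a local slice for $\mathrm{SO}(3)$ and is invariant under $P\times S^1$. Critical points of the restriction of $\mathcal B$ to $\mathcal S\times\mathbb R$ are therefore critical points of $\mathcal B$.

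Put $s=\sqrt\varepsilon$ and $x=sy$. Then $s^{-2}\mathcal B$ extends smoothly to $s=0$, where it equals
$$\int_y\lambda-T\int_0^1(H_2(y)-1)\,dt .$$
Here $H_2$ is the quadratic part of $H$. This functional is unchanged by adding constants in $\ker(\nu_0+B)$. Its critical points in $\mathcal S\times\mathbb R$ with $T$ near $2\pi/\nu$ form the sphere $\mathcal C$ of linear solutions in $W_\nu$ with $H_2=1$ and $T=2\pi/\nu$.

This critical manifold is nondegenerate. Indeed, let $(y',T')$ lie in the kernel of the Hessian at $y\in\mathcal C$. Pairing the linearised equation with $y$ gives $2T'H_2(y)=0$. Hence $T'=0$ and $y'$ is a linear solution in $W_\nu$. The linearised energy constraint makes $y'$ tangent to $\mathcal C$.

The gradient is Fredholm of index zero. The implicit function theorem, as in [25], now gives a smooth family of $P\times S^1$-invariant functions on $\mathcal C$. Their critical points correspond to the nearby critical points of $s^{-2}\mathcal B$.

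A function on $S^{2d-1}$ that is invariant under a linear circle action without fixed points has at least $d$ critical orbits [25]. This gives the solutions in item 1. A plane as in item 2 meets $\mathcal C$ in a single $S^1$-orbit, which is critical by symmetry.

For item 3, add the term $\varepsilon\int\langle\xi,J(x)\rangle\,dt$ to $\mathcal B$, with $\xi\in\mathbb R^3$ and $|\xi|\le1$. The same reduction gives functions $\varphi_{s,\xi}$ on $\mathcal C$. Evaluating the modified functional on a rotated loop $gx$ amounts to replacing $\xi$ by $g^{-1}\xi$. So a minimum of $(g,y)\mapsto\varphi_{s,g^{-1}\xi}(y)$ on the compact manifold $\mathrm{SO}(3)\times\mathcal C$ gives a critical point.

The corresponding solution satisfies $v(T)=Rv(0)$, where $R$ is a rotation through the angle $\varepsilon|\xi|$. It is periodic when this angle lies in $2\pi\mathbb Q$. A rigid solution near $\mathrm{SO}(3)v^*$ rotates slowly and would force $x$ to be constant, whereas $\mathcal C$ contains no constant loop. This also applies when $\xi=0$. Finally, as in Section 3.3, each non-rigid solution accounts for only finitely many angles with $T$ bounded. ∎

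## 5 Nonlinear oscillations around the Platonic solids

Kurakin [13] showed that the tetrahedron, octahedron and icosahedron are stable, and that the cube and dodecahedron are not. We compute their spectra by a trace formula.

**Theorem 5.1.** *The five Platonic equilibria are nondegenerate, and the table lists all their frequencies. Each frequency gives at least the stated number of geometrically distinct families of periodic solutions converging to the equilibrium. Every energy slightly above that of a Platonic solid carries infinitely many non-rigid periodic solutions near its $\mathrm{SO}(3)$-orbit.*

| Solid | Frequency | Multiplicity | Families | Families in [10], per solid |
|---|---|---|---|---|
| tetrahedron | $3/4$ | 1 | 1 | 1 |
| octahedron | $1$ | 3 | 5 | 2 |
| cube | $\sqrt3$ | 3 | 5 | 1 |
| icosahedron | $\sqrt{85}/4$ | 4 | 7 | 2 |
| | $\sqrt{10}/2$ | 5 | 7 | |
| dodecahedron | $3\sqrt{155}/8$ | 4 | 7 | 1 |
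| | $\frac3{32}\sqrt{814+146\sqrt{129}}$ | 5 | 7 | |

*Proof.* The diagonal blocks of $B$ are symmetric and traceless, and they commute with a rotation of order at least three. So they vanish. Differentiating $H$ gives the remaining blocks:
$$(B\xi)_i=\sum_{j\ne i}\frac{s_{ij}\,\xi_j}{|v_i-v_j|^2},\qquad \operatorname{tr}B^2=2\sum_{i\ne j}|v_i-v_j|^{-4}.\tag{5.1}$$
Here $s_{ij}$ is the reflection in the plane bisecting $v_i$ and $v_j$.

Infinitesimal rotations and their multiples by $i$ give six eigenvalues $\mp\nu_0$. For the tetrahedron these exhaust $\operatorname{tr}B^2=27/8$, so the other two eigenvalues are zero.

For the other solids, the antipodal map acts on $W$, commutes with $B$ and anticommutes with $i$. Let $W_+$ be its fixed space. Then $W=W_+\oplus iW_+$, and it suffices to diagonalise $B$ on $W_+$. The character of $P$ on $W_+$ equals $N$ at the identity, $2\cos\phi$ for a rotation through $\phi$ about a vertex, and zero otherwise. This gives the decompositions in the table below. Representations are named by their dimension, and $3$ consists of the infinitesimal rotations.

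Let $R\in P$ have angle $\phi$. Let $z_j$ be the height of $v_j$ along its axis, and put $c=\cos^2(\phi/2)$ and $D_j=c+(1-c)z_j^2$. The trace $b(\phi)$ of $BR$ on $W_+$ is half the trace on $W$ of $B$ composed with the action of $-R$.

We have $|v_j+Rv_j|^2=4D_j$. The reflection bisecting $v_j$ and $-Rv_j$, composed with $-R$, has trace $-2+4(1-c)z_j^2/D_j$ on $T_{v_j}S^2$. Hence (5.1) gives
$$b(\phi)=\sum_{j:\,D_j\ne0}\frac{(1-c)z_j^2-c}{4D_j^2}.$$
In particular $b(0)=-N/4$. The other values that we need use the following non-zero values of $z_j^2$, with multiplicities in brackets.

- Cube, $\phi=2\pi/3$: $1\ [2]$, $\frac19\ [6]$.
- Icosahedron, $\phi=\pi$: $\frac{5\pm\sqrt5}{10}\ [4\text{ each}]$.
- Dodecahedron, $\phi=\pi$: $\frac13\ [8]$, $\frac{3\pm\sqrt5}6\ [4\text{ each}]$.
- Dodecahedron, $\phi=2\pi/3$: $1\ [2]$, $\frac59\ [6]$, $\frac19\ [12]$.

On the other hand, $b(\phi)$ is the sum over the irreducible summands of the eigenvalue of $B$ times the character at $R$. Since $t_3=-\nu_0$, these linear equations give the following eigenvalues.

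| Solid | $W_+$ | Traces | Eigenvalues |
|---|---|---|---|
| octahedron | $3+3'$ | $b(0)=-\frac32$ | $t_{3'}=\frac34$ |
| cube | $3+3'+2$ | $b(0)=b(\frac{2\pi}3)=-2$ | $t_{3'}=-\frac14,\ t_2=2$ |
| icosahedron | $3+4+5$ | $b(0)=-3,\ b(\pi)=5$ | $t_4=-\frac32,\ t_5=\frac94$ |
| dodecahedron | $3+3'+4+5+5$ | $b(0)=-5,\ b(\pi)=15,\ b(\frac{2\pi}3)=-\frac{59}{16}$ | $t_{3'}=-\frac{91}{16},\ t_4=\frac78,\ t_5+t_5'=\frac{73}{16}$ |

For the dodecahedron, (5.1) also gives $\operatorname{tr}_{W_+}B^2=2575/8$. Hence $t_5^2+t_5'^2=7889/256$, and the two eigenvalues are $(73\pm9\sqrt{129})/32$.

None of the listed eigenvalues equals $\pm\nu_0$, which proves nondegeneracy. Those of modulus less than $\nu_0$ give the stated frequencies.

For each solid, no frequency is an integer multiple of another. Apart from the tetrahedron, where it is a single complex line, each $W_\nu$ is thus the complexification of one irreducible summand, with $S^1$ acting by scalars. Item 2 of Theorem 4.1 applies to every complex line on which a subgroup of $P$ acts by a character of multiplicity one.

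Restricting characters gives the following $P$-orbits of such lines, listed by their stabilisers.

- For $3'$ of $\mathbb O$: $\ \mathbb D_4,\ \mathbb D_3,\ \mathbb D_2,\ \mathbb Z_4,\ \mathbb Z_3$.
- For $4$ of $\mathbb I$: $\ \mathbb T,\ \mathbb D_3$ (two orbits), $\mathbb D_2,\ \mathbb Z_5$ (two orbits), $\mathbb Z_3$.
- For $5$ of $\mathbb I$: $\ \mathbb T$ (two orbits), $\mathbb D_5,\ \mathbb D_3,\ \mathbb D_2,\ \mathbb Z_5$ (two orbits).

Different orbits give geometrically distinct families. The last assertion of the theorem is item 3 of Theorem 4.1. ∎
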